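\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}

\def\Enn{\mathbb{N}}
\def\Quep{\mathbb{Q}^{\geq 0}}
\DeclareMathOperator{\quo}{quo}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Automatic Sets of Integer Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Rowland and Shallit proved that a set of natural numbers is $k$-automatic as
a set of rationals exactly when it is $k$-automatic in the classical sense.
We give a short proof, based on a single use of the pumping lemma at the
least significant end of a word.
\end{abstract}

\section{Introduction}

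Fix a base $k \geq 2$. Write $\Enn$ for the natural numbers, including $0$,
and $\Sigma_k$ for the set of digits $\{0,1,\ldots,k-1\}$. The value of a
word $w \in \Sigma_k^*$, read with its most significant digit first, is
denoted by $[w]_k$. Leading zeroes are allowed, and the empty word has value
$0$. The word with value $m$ and no leading zero is $(m)_k$. For a language
$R$ we put $[R]_k = \{[w]_k : w \in R\}$.

The following notion is classical \cite{AS,Cobham}.

\begin{definition}
The \emph{$(\Enn,k)$-automatic} sets are the sets $[R]_k$ with
$R \subseteq \Sigma_k^*$ regular.
\end{definition}

In their work on critical exponents, Shallit \cite{Sh} and Schaeffer and
Shallit \cite{SS} let an automaton read a numerator and a denominator in
parallel, and so defined automatic sets of rational numbers. A set of integers
can then be automatic in two senses. Rowland and Shallit
\cite[Thm.~17]{RS} showed that the two senses agree.

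Their proof, the only one we have found in the literature, treats small and
large quotients separately. For the large ones, pumping near the front of a
word shows that only finitely many primes divide the denominators. Most of the
work then goes into classifying the automatic sets whose elements are built
from finitely many primes \cite[Lemmas 18, 19 and Thm.~20]{RS}. This uses a
form of Dickson's lemma, the $k$-kernel, and estimates for the exponents in
prime factorizations.

Here we reprove their theorem (Theorem~\ref{main}) without the case
distinction and without prime numbers. If all accepted quotients are
integers, then a loop among the \emph{last} digits of a long denominator can
be deleted without changing the quotient. So every quotient has an accepted
representation with a small denominator (Lemma~\ref{small}), and long division
finishes the proof. We assume only the standard closure properties of regular
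languages \cite{HU}. Section~\ref{solv}, which is not needed for the main
theorem, recovers the decomposition and the decision procedure that
\cite{RS} draws from the longer proof.

The closest earlier argument is that of Schaeffer and Shallit
\cite[Section~3]{SS}. They show, using identity (\ref{diff}) below, that
pumping a word gives a constant or strictly monotone sequence of quotients,
and they find its limit (see also \cite[Lemma~30]{RS}). Our
Lemma~\ref{loop} can be deduced from that result, although we give a direct
proof by divisibility. They also delete a loop from an extremal word, taking
the loop among the first letters, in order to compute a supremum. The final
division step comes from \cite{RS}. What appears to be new is
Lemma~\ref{small}, which makes the classification unnecessary.

\section{Representing rational numbers}

We use the notation of \cite{RS}. A letter of $\Sigma_k^2$ is a pair of digits
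$[a,b]$. A word $w$ over $\Sigma_k^2$ has two tracks,
$\pi_1(w)$ and $\pi_2(w)$, whose values are its \emph{numerator} and
\emph{denominator}. We set
\[
[w]_k = \bigl([\pi_1(w)]_k,\ [\pi_2(w)]_k\bigr)
\qquad\text{and}\qquad
\quo_k(w) = \frac{[\pi_1(w)]_k}{[\pi_2(w)]_k}.
\]
The word with value $(p,q)$ and no leading $[0,0]$ is $(p,q)_k$. Whenever we
write $\quo_k(L) = \{\quo_k(w) : w \in L\}$, it is understood that no word of
$L$ has denominator $0$.

\begin{definition}
The \emph{$(\Quep,k)$-automatic} sets are the sets $\quo_k(L)$ with
$L \subseteq (\Sigma_k^2)^*$ regular.
\end{definition}

Fractions need not be in lowest terms, and many words of $L$ may have the same
quotient. All our nondeterministic finite automata (NFA's) are without
$\epsilon$-transitions.

From $[xz]_k = k^{|z|}[x]_k + [z]_k$ we get, for all words $x,y,z$,
\begin{equation}
[xyz]_k - [xz]_k = k^{|z|}\bigl([xy]_k - [x]_k\bigr).
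\label{diff}
\end{equation}
Also $[xy]_k - [x]_k = (k^{|y|}-1)[x]_k + [y]_k$. So if $y$ is nonempty, a
coordinate of $[xy]_k - [x]_k$ is positive whenever the same coordinate of
$[xy]_k$ is.

\section{Examples}

Two examples show what can be expected of the denominators.

\begin{example}
Let $L = [1,1]^+ \cup [1,0]^*[1,1]$. Every quotient is an integer, yet every
number $(k^m-1)/(k-1)$ with $m \geq 1$ occurs as a denominator. So we cannot
bound the denominators of \emph{all} accepted words. Each quotient does,
however, have \emph{some} representation in $L$ with denominator $1$.
\end{example}

\begin{example}
For $n \geq 2$, the language consisting of the single word $[k-1,k-1]^{n-1}$
is accepted by an NFA with $n$ states. The quotient is $1$ and the denominator
is $k^{n-1}-1$. Thus the bound in Lemma~\ref{small} below cannot be lowered.
\end{example}

\section{The main result}

\begin{theorem}[Rowland and Shallit]
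A subset of $\Enn$ is $(\Quep,k)$-automatic if and only if it is
$(\Enn,k)$-automatic.
\label{main}
\end{theorem}

We begin with two lemmas.

\begin{lemma}
Let $x,y,z \in (\Sigma_k^2)^*$ with $|y| \geq 1$ and $[\pi_2(xy)]_k > 0$.
Suppose that $\quo_k(xy^jz)$ is an integer for every $j \geq 0$. Then $xz$ has
the same quotient as $xyz$, and a smaller denominator.
\label{loop}
\end{lemma}

\begin{proof}
Put $(p_j,q_j) = [xy^jz]_k$ and $(a,b) = [xy]_k - [x]_k$, so that $b > 0$.
By (\ref{diff}), with $y^jz$ in place of $z$,
\[
(p_{j+1},q_{j+1}) = (p_j,q_j) + k^{|y^jz|}\,(a,b).
\]
Hence $q_0 < q_1 < \cdots$, and the integer $\Delta = bp_j - aq_j$ does not
depend on $j$. Each $q_j$ divides $p_j$, and therefore divides $\Delta$. Having
infinitely many divisors, $\Delta$ is $0$. So $p_j/q_j = a/b$ for all $j$.
\end{proof}

\begin{lemma}
Let $L$ be accepted by an NFA with $n$ states, and suppose
$\quo_k(L) \subseteq \Enn$. Then each element of $\quo_k(L)$ is the quotient
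of a word of $L$ with denominator less than $k^{n-1}$.
\label{small}
\end{lemma}

\begin{proof}
Among the words of $L$ with the given quotient, choose $w$ with the least
denominator $q$. Suppose $q \geq k^{n-1}$. Then $|w| \geq n$, and two of the
last $n+1$ states on an accepting path for $w$ coincide. So $w = xyz$, where
$|y| \geq 1$, $|yz| \leq n$, and $xy^jz \in L$ for all $j \geq 0$. Since
$|z| \leq n-1$, we have $[\pi_2(z)]_k < k^{n-1} \leq q$, which forces
$[\pi_2(xy)]_k > 0$. By Lemma~\ref{loop}, the word $xz \in L$ has the same
quotient as $w$ and a smaller denominator, contrary to the choice of $w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$\Longleftarrow$: If $S = [R]_k$ with $R$ regular, then $S = \quo_k(L)$ for
the regular language $L = \pi_1^{-1}(0R) \cap \pi_2^{-1}(0^*1)$.

\medskip
$\Longrightarrow$: Let $S = \quo_k(L) \subseteq \Enn$, where $L$ is accepted
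by an NFA with $n$ states. The words of $L$ with denominator $d$ form the
regular language $L_d = L \cap \pi_2^{-1}(0^*(d)_k)$. By Lemma~\ref{small},
\[
S = \bigcup_{1 \leq d < k^{n-1}} \quo_k(L_d).
\]
Now long division by $d$ is carried out by a finite-state transducer with
states $0,1,\ldots,d-1$ and initial state $0$. On reading the digit $a$ in
state $r$, it writes the digit $c = \lfloor (kr+a)/d \rfloor$ and enters state
$kr+a-dc$. The image $R_d$ of $\pi_1(L_d)$ under this transducer is regular,
and $[R_d]_k = \quo_k(L_d)$ because every division is exact. So $S$ is
represented by the finite union of the $R_d$, which is regular.
\end{proof}

\begin{remark}
Lemma~\ref{small} holds, more generally, whenever $\quo_k(L)$ has no
accumulation point in $\mathbb{R}$. Indeed, in the proof of Lemma~\ref{loop}
we have $p_j/q_j = a/b + \Delta/(bq_j)$. If $\Delta \neq 0$, these numbers are
distinct and converge to $a/b$. So again $\Delta = 0$, and the proof of
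Lemma~\ref{small} is unchanged. In particular, the elements of a
$(\Quep,k)$-automatic set with no real accumulation point have a common
denominator.
\end{remark}

\section{Solvability results}
\label{solv}

To \emph{test} whether all quotients are integers, we need information about
every accepted word. We obtain it by combining Lemma~\ref{loop} with a second
loop near the front of the word, the one used in \cite{RS}.

\begin{theorem}
Let $L$ be accepted by an NFA with $n$ states, and suppose
$\quo_k(L) \subseteq \Enn$. If $w \in L$ does not end in $[0,0]$ and
$[w]_k = (p,q)$, then $p/q < k^n$ or $q < k^{n-1}$.
\label{dich}
\end{theorem}

\begin{proof}
Suppose $p \geq k^n q$ and $q \geq k^{n-1}$. Then $q$ has at least $n$ digits,
and $p$ has at least $n$ more digits than $q$. So the block of $n$ letters of
$w$ starting at the leading digit of $p$ lies strictly to the left of the
leading digit of $q$, and is disjoint from the block of the last $n$ letters.
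An accepting path for $w$ has a loop within each of these blocks. Hence
$w = uvsyz$, where $v$ and $y$ are nonempty, $uv^isy^jz \in L$ for all
$i,j \geq 0$, and
\[
[\pi_1(uv)]_k > 0, \qquad [\pi_2(uv)]_k = 0, \qquad [\pi_2(sy)]_k > 0.
\]
The last inequality holds because $|z| \leq n-1$.

The words $usyz$ and $uvsyz$ both have denominator $q$. The words $usz$ and
$uvsz$ also share a denominator, say $q_0$. Lemma~\ref{loop}, applied with
$x = uvs$ and with $x = us$, gives
\[
\quo_k(uvsz) - \quo_k(usz) = \quo_k(uvsyz) - \quo_k(usyz).
\]
With $c = [\pi_1(uv)]_k - [\pi_1(u)]_k > 0$, identity (\ref{diff}) turns this
into $c\,k^{|sz|}/q_0 = c\,k^{|syz|}/q$. Thus $q = k^{|y|}q_0$. So $k$ divides
$q$, and hence also $p$. But then $w$ ends in $[0,0]$, a contradiction.
\end{proof}

For integers $t \geq 0$ and $d \geq 1$, define languages over $\Sigma_k^2$ by
\begin{align*}
E_t &= \{ w : [\pi_1(w)]_k = t\,[\pi_2(w)]_k \}, \\
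F_d &= \{ w : [\pi_2(w)]_k = d \text{ and } d \mid [\pi_1(w)]_k \}.
\end{align*}
These languages are effectively regular. We have $E_0 = \pi_1^{-1}(0^*)$. For
$E_t$ with $t \geq 1$, divide the first track by $t$, and check that the output
is the second track and the remainder is $0$. For $F_d$, check that the second
track lies in $0^*(d)_k$ and that dividing the first by $d$ leaves remainder
$0$.

The next two statements are Corollary~21 and Theorem~33 of \cite{RS}, the
first with explicit bounds.

\begin{corollary}
Let $L$ be as in Theorem~\ref{dich}, and suppose that no word of $L$ begins or
ends with $[0,0]$. Then one can compute $(\Enn,k)$-automatic sets $S_t$ and
$T_d$ such that
\[
L = \bigcup_{0 \leq t < k^n} \{ (tm,m)_k : m \in S_t \}
\ \cup \bigcup_{1 \leq d < k^{n-1}} \{ (dm,d)_k : m \in T_d \}.
\]
\end{corollary}

\begin{proof}
Apply Theorem~\ref{dich}, taking $S_t = [\pi_2(L \cap E_t)]_k$ and
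$T_d = [R_d]_k$, with $R_d$ as in the proof of Theorem~\ref{main}.
\end{proof}

\begin{corollary}
From an automaton for $L$, one can decide whether $\quo_k(L) \subseteq \Enn$
and, if so, construct an automaton for a language $R$ with
$[R]_k = \quo_k(L)$.
\end{corollary}

\begin{proof}
Delete all trailing letters $[0,0]$ from the words of $L$. This gives an
effectively regular language $L'$ with the same quotients. Let $n$ be the
number of states of an NFA for $L'$. Then $\quo_k(L) \subseteq \Enn$ if and
only if
\[
L' \subseteq \bigcup_{0 \leq t < k^n} E_t \ \cup
\bigcup_{1 \leq d < k^{n-1}} F_d .
\]
The inclusion is necessary by Theorem~\ref{dich}. It is sufficient because
every word on the right with nonzero denominator has an integer quotient.
Inclusion of regular languages is decidable, and the proof of
Theorem~\ref{main} constructs $R$.
\end{proof}

\section{Open problems}

Rowland and Shallit \cite{RS} asked whether one can decide if $\quo_k(L)$
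contains \emph{at least one} integer. Endrullis, Shallit, and Smith \cite{ESS}
showed that the corresponding problem for powers of $k$ is undecidable. Our
method does not address the question, since Lemma~\ref{loop} needs all the
pumped words to have integer quotients.

The test in the last corollary involves exponentially many languages $E_t$ and
$F_d$. Can one decide whether $\quo_k(L) \subseteq \Enn$ in time polynomial in
the size of the automaton?

\end{document}
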